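\documentclass{amsart}

\title[Traces of idempotents]
{Traces of idempotents for tensor categories and cosemisimple Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{18M20, 16T05, 16S34}
\keywords{Zalesskii's theorem, fusion algebra, cosemisimple Hopf algebra, Frobenius--Schur indicator}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
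\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\begin{abstract}
Zalesskii's theorem says that the canonical trace of an idempotent matrix over a group algebra lies in the prime field.
We prove that the same holds for the integral of every involutory cosemisimple Hopf algebra in positive characteristic.
We also prove that over the complexified Grothendieck ring of a pivotal category,
defined over a finitely generated field, the trace of every idempotent matrix is a cyclotomic number.
The Hopf algebra may be infinite-dimensional, and the category may have infinitely many simple objects.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

The algebra $kG$ of an arbitrary group $G$ carries the canonical trace $\tau$,
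which reads off the coefficient of the identity element.
For a square matrix $e=(e_{ij})$ put $\tau(e)=\sum_i\tau(e_{ii})$.
Kaplansky \cite{K} showed that $\tau(e)$ is a totally real algebraic number when $k=\CC$ and $e^2=e$,
and asked if it is rational.
Zalesskii \cite{Z} proved that it lies in the prime field, whatever $k$ is; see \cite[Chap.~2]{P2}.
Group algebras belong to two larger classes of algebras with a canonical trace.
\begin{itemize}
\item[(a)] Fusion algebras of tensor categories, with $\tau([X])=\dim\Hom(\one,X)$.
\item[(b)] Involutory cosemisimple Hopf algebras, with $\tau$ the normalized integral.
\end{itemize}
This paper deals with Kaplansky's question for these two classes.

In class (a) the trace need not be rational.
For the fusion rule $X^2=1+X$, with $\phi=(1+\sqrt5)/2$,
the idempotent $(1+\phi X)/(1+\phi^2)$ has trace $(5-\sqrt5)/10$.
It is, however, cyclotomic for every complex fusion category.
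This follows from a theorem of Etingof, Nikshych and Ostrik \cite[Theorem 8.51]{ENO},
which builds on work of de Boer and Goeree \cite{BG} and of Coste and Gannon \cite{CG};
see also Ostrik \cite{O}.
That proof uses the $S$-matrix of the Drinfeld center, and so requires the number of simple objects to be finite.
For infinite commutative representation rings, Benson \cite{B} obtained an analogue of Kaplansky's theorem.
Our first result shows that cyclotomicity needs neither finiteness nor commutativity.

For an additive monoidal category $\cC$, let $K(\cC)$ be its split Grothendieck ring.
This is the fusion ring if $\cC$ is semisimple.
A field is called \emph{finitely generated} if it is so over its prime field.

\begin{theorem}\label{thm:0.1}
Let $F$ be a finitely generated field, and let $\cC$ be an additive $F$-linear pivotal category
with finite-dimensional Hom-spaces.
Define $\tau\colon K(\cC)\otimes\CC\to\CC$ by $\tau([X])=\dim_F\Hom(\one,X)$.
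Then $\tau(e)$ lies in a cyclotomic field for every idempotent matrix $e$ over $K(\cC)\otimes\CC$.
\end{theorem}

The conclusion passes to categories over any field, such as $\CC$, that have a form over a finitely generated subfield;
see Remark \ref{rem:3.2}.
The proof also determines how each Frobenius element, at almost all primes, acts on $\tau(e)$;
see Proposition \ref{prop:3.1}.
For groups that formula gives back the rationality in Zalesskii's theorem.

For class (b), recall that a Hopf algebra $A$ over a field $k$ is cosemisimple exactly when
it has an integral $\tau\colon A\to k$ with $\tau(1)=1$, and that this integral is two-sided.
One calls $A$ \emph{involutory} if its antipode satisfies $S^2=\id$.

\begin{theorem}\label{thm:0.2}
Let $A$ be an involutory cosemisimple Hopf algebra, of any dimension, over a field $k$ of characteristic $p>0$.
\begin{itemize}
\item[(1)] We have $\tau(e)\in\FF_p$ for every idempotent matrix $e$ over $A$.
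\item[(2)] Let $k$ be algebraically closed. Assume that for every non-trivial simple comodule $X$,
the coinvariants in $X^{\otimes p}$ form a free $k[\ZZ/p]$-module under cyclic permutation of the factors.
Then $A$ has no non-zero nil one-sided ideal. In particular, $A$ is semiprime.
\end{itemize}
\end{theorem}

For $A=kG$, part (1) is Zalesskii's theorem in positive characteristic.
The hypothesis of (2) then says that $G$ has no element of order $p$, and (2) is Passman's theorem \cite{P1}.
Part (1) fails if $A$ is not involutory; see Remark \ref{rem:4.4}.

Two points remain open.
We do not know if the hypothesis on $F$ can be dropped from Theorem \ref{thm:0.1}.
For Hopf algebras in characteristic zero, we prove the rationality of $\tau(e)$
only when $A$ and $\tau$ are defined over a finitely generated ring; see Remark \ref{rem:4.3}.

Like Zalesskii's, both proofs compare $e$ with its power $e^\ell$ for a prime $\ell$.
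What must be replaced is his use of the orders of the group elements in the support of $e$.
For Theorem \ref{thm:0.1} we use the rotation operators behind the higher Frobenius--Schur indicators
of Kashina, Sommerh\"auser and Zhu \cite{KSZ} and of Ng and Schauenburg \cite{NS}.
Comparing the trace of such a rotation with a dimension modulo $\ell$ is an idea from \cite{KSZ}.
Lemma \ref{lem:2.2} gives congruences modulo arbitrarily high powers of $\ell$,
and these become an equality on idempotents.
For Theorem \ref{thm:0.2} we use the transpose of the $p$-th power map,
which turns $\tau$ into an increasing chain of idempotents in $A^*$.

\section{Preliminaries}

Categories are essentially small, and associativity and unit constraints are suppressed.
Tensor products of rings are over $\ZZ$ until Section 4.

Let $K$ be a ring and $\varphi\colon K\to\ZZ$ an additive map.
For a commutative ring $R$ we extend $\varphi$ to an $R$-linear map $K\otimes R\to R$,
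and then to square matrices by $\varphi(z)=\sum_i\varphi(z_{ii})$.
We call $\varphi$ a \emph{trace} if $\varphi(xy)=\varphi(yx)$ for all $x,y$.
Its extensions then have the same property.

\begin{lemma}\label{lem:1.1}
Let $\tau\colon K\to\ZZ$ be a trace, and let $e\in M_n(K\otimes\CC)$ be idempotent.
There are a finite Galois extension $L\subset\CC$ of $\QQ$, an integer $N>0$
and an idempotent $e'\in M_n(K\otimes\cO_L[1/N])$ such that $\tau(e')=\tau(e)$.
\end{lemma}

\begin{proof}
Let a derivation $\delta$ of $\CC$ act on $M_n(K\otimes\CC)$ through the second factor.
From $\delta e=e(\delta e)+(\delta e)e$ we get $e(\delta e)e=0$, and so
\[ \delta(\tau(e))=\tau(\delta e)=2\tau(e(\delta e)e)=0. \]
A complex number killed by all derivations is algebraic, so $\tau(e)\in\overline{\QQ}$.

Tensor products commute with filtered colimits.
Hence $e$ comes from an idempotent over $K\otimes R$
for some finitely generated $\overline{\QQ}$-subalgebra $R\subset\CC$.
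A $\overline{\QQ}$-algebra map $R\to\overline{\QQ}$ carries it to an idempotent over $K\otimes\overline{\QQ}$
with the same trace.
Finally, $\overline{\QQ}$ is the filtered union of the rings $\cO_L[1/N]$.
\end{proof}

The pivotal structure will be used only through the following notion, due to Ponto; see \cite{PS}.

\begin{definition}\label{def:1.2}
Let $\cC$ be an additive monoidal category, with $\otimes$ additive in each variable.
A \emph{shadow} on $\cC$ over a field $F$ is an additive functor $\Phi$ from $\cC$ to finite-dimensional $F$-vector spaces,
together with natural isomorphisms $r_{X,Y}\colon\Phi(X\otimes Y)\to\Phi(Y\otimes X)$ such that
\begin{equation}\label{eq:1.1}
r_{X\otimes Y,Z}=r_{Y,Z\otimes X}\circ r_{X,Y\otimes Z},\qquad r_{X,\one}=\id .
\end{equation}
A shadow defines a trace $\tau\colon K(\cC)\to\ZZ$ by $\tau([X])=\dim_F\Phi(X)$.
\end{definition}

\begin{example}\label{ex:1.3}
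(1) Let $\cC$ be as in Theorem \ref{thm:0.1}, with pivotal structure $j_X\colon X\to X^{**}$.
Then $\Phi=\Hom(\one,-)$ is a shadow, where $r_{X,Y}$ is the composite
\[
\Hom(\one,X\otimes Y)\cong\Hom(X^*,Y)\cong\Hom(\one,Y\otimes X^{**})\cong\Hom(\one,Y\otimes X)
\]
of two adjunctions and of $j_X^{-1}$; see \cite{NS}.
The first identity in \eqref{eq:1.1} holds because $j$ is monoidal.
The second holds because $r_{X,\one}(f)=j_X^{-1}\circ f^{**}=f$, by naturality of $j$.

(2) Let $\Phi$ be a shadow on $\cC$.
The $m\times m$ matrices of objects of $\cC$ form an additive monoidal category $M_m(\cC)$,
with $(X\otimes Y)_{ik}=\bigoplus_j X_{ij}\otimes Y_{jk}$.
We have $K(M_m(\cC))=M_m(K(\cC))$.
The functor $X\mapsto\bigoplus_i\Phi(X_{ii})$, with the isomorphisms $\bigoplus_{i,j}r_{X_{ij},Y_{ji}}$,
is a shadow on $M_m(\cC)$.
Its trace is the extension of $\tau$ to matrices.
\end{example}

\section{The rotation congruence}

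In this section $\Phi$ is a shadow on $\cC$ over a finitely generated field $F$,
and $\ell$ is a prime different from $\ch F$.
Write $K=K(\cC)$.
Extending scalars in $\Phi$ does not change $\tau$,
so we may assume that $F$ contains a primitive $\ell$-th root of unity $\zeta$, which we fix.

For an object $X$ and $n\ge1$, let
\[ \rho_{X,n}=r_{X,X^{\otimes(n-1)}}\colon\Phi(X^{\otimes n})\to\Phi(X^{\otimes n}). \]
By \eqref{eq:1.1} and induction, $\rho_{X,n}^{\,a}=r_{X^{\otimes a},X^{\otimes(n-a)}}$ for $1\le a\le n$.
Therefore
\begin{equation}\label{eq:2.1}
\rho_{X,n}^{\,n}=\id,\qquad \rho_{X^{\otimes a},b}=\rho_{X,ab}^{\,a}.
\end{equation}
In particular $\rho_{X,\ell}$ is diagonalizable over $F$.
For $0\le i<\ell$ let $m_i(X)$ be the multiplicity of its eigenvalue $\zeta^i$, and define
\begin{equation}\label{eq:2.2}
\nu_\ell(X)=m_0(X)-m_1(X)\in\ZZ .
\end{equation}
In Example \ref{ex:1.3} (1) with $\ch F=0$, this is the $\ell$-th Frobenius--Schur indicator of $X$
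whenever that indicator is rational.

\begin{proposition}\label{prop:2.1}
(1) The function $\nu_\ell$ induces an additive map $\nu_\ell\colon K\to\ZZ$.

(2) For the shadow of Example \ref{ex:1.3} (2), we have $\nu_\ell(X)=\sum_i\nu_\ell(X_{ii})$.
\end{proposition}

\begin{proof}
(1) Since $r$ is natural, $\nu_\ell(X)$ depends only on the isomorphism class of $X$.
The space $\Phi((X\oplus Y)^{\otimes\ell})$ is a direct sum indexed by the words of length $\ell$ in two letters.
By naturality again, $\rho_{X\oplus Y,\ell}$ maps the summand of a word onto that of its cyclic shift.
The two constant words contribute $\nu_\ell(X)+\nu_\ell(Y)$.
As $\ell$ is prime, the other words fall into orbits of length $\ell$.
The summands in one such orbit add up to a free $F[\ZZ/\ell]$-module.
All eigenvalues have equal multiplicity on it, so it contributes $0$.

(2) By (1), applied to $M_m(\cC)$, we may assume that $X$ has only one non-zero entry.
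If that entry is on the diagonal the claim is clear.
Otherwise $X^{\otimes\ell}=0$, and both sides vanish.
\end{proof}

For $s\ge0$ let $d_s$ be the degree over $F$ of a primitive $\ell^{s+1}$-th root of unity.
Since $\zeta\in F$, this is a power of $\ell$, and $d_s$ divides $d_{s+1}$.
If the $d_s$ were bounded, a finite extension of $F$ would contain all roots of unity of $\ell$-power order.
But a finitely generated field contains only finitely many roots of unity,
because the algebraic closure of the prime field in it is a finite extension.
Hence
\begin{equation}\label{eq:2.3}
d_s\to0\quad\text{in }\ZZ_\ell\quad(s\to\infty).
\end{equation}
This is the only place where the hypothesis on $F$ is used.

\begin{lemma}\label{lem:2.2}
For every square matrix $y$ over $K\otimes\ZZ_\ell$ and every $s\ge0$,
\begin{equation}\label{eq:2.4}
\tau\bigl(y^{\ell^{s+1}}\bigr)\equiv\nu_\ell\bigl(y^{\ell^{s}}\bigr)\pmod{d_s}.
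\end{equation}
If $y^{\ell^f}=y$ for some $f\ge1$, then $\tau(y^\ell)=\nu_\ell(y)$.
\end{lemma}

\begin{proof}
By Example \ref{ex:1.3} (2) and Proposition \ref{prop:2.1} (2), we may replace $\cC$ by $M_m(\cC)$
and assume $y\in K\otimes\ZZ_\ell$.
The maps $\tau$ and $\nu_\ell$ are $\ZZ_\ell$-linear.
Hence both sides of \eqref{eq:2.4} depend, modulo $d_s$, only on the image of $y$ in the ring $K/d_sK$.
In that ring $-[X]=(d_s-1)[X]$, so every element is the class of an object.
It is therefore enough to prove \eqref{eq:2.4} for $y=[X]$.

Put
\[ Y=X^{\otimes\ell^s},\qquad U=\Phi(Y^{\otimes\ell}),\qquad \rho=\rho_{X,\ell^{s+1}}. \]
By \eqref{eq:2.1} we have $\rho_{Y,\ell}=\rho^{\ell^s}$.
Let $U_i\subset U$ be the $\zeta^i$-eigenspace of $\rho_{Y,\ell}$.
It is an $F$-subspace stable under $\rho$.
If $0<i<\ell$, each eigenvalue $\xi$ of $\rho$ on $U_i$ satisfies $\xi^{\ell^s}=\zeta^i$,
and so is a primitive $\ell^{s+1}$-th root of unity.
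Thus every irreducible factor over $F$ of the characteristic polynomial of $\rho|_{U_i}$ has degree $d_s$.
It follows that $d_s$ divides $m_i(Y)$ for $0<i<\ell$. Hence
\[ \tau([Y]^\ell)=\sum_{i=0}^{\ell-1}m_i(Y)\equiv m_0(Y)-m_1(Y)=\nu_\ell([Y])\pmod{d_s}, \]
which is \eqref{eq:2.4}.

Now let $y^{\ell^f}=y$.
For every multiple $s$ of $f$, \eqref{eq:2.4} reads $\tau(y^\ell)\equiv\nu_\ell(y)\pmod{d_s}$.
The last assertion follows by \eqref{eq:2.3}.
\end{proof}

\section{Proof of Theorem \ref{thm:0.1}}

We prove the theorem for the trace $\tau$ of any shadow over a finitely generated field $F$.
By Example \ref{ex:1.3} (1) this includes the stated case.
We begin with a reciprocity law.

\begin{proposition}\label{prop:3.1}
Let $L/\QQ$ be a finite Galois extension, and let $e\in M_n(K\otimes\cO_L[1/N])$ be idempotent.
Let $\ell\ne\ch F$ be a prime that does not divide $N$ and is unramified in $L$.
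Let $\sigma\in\Gal(L/\QQ)$ be the Frobenius element of a prime $\lambda$ above $\ell$. Then
\[ \sigma^{-1}(\tau(e))=\nu_\ell(e). \]
\end{proposition}

\begin{proof}
Let $\cO$ be the completion of $\cO_L$ at $\lambda$, and let $f$ be its rank over $\ZZ_\ell$.
Write $\Tr\colon\cO\to\ZZ_\ell$ for the trace map, and regard $e$ as a matrix over $K\otimes\cO$.
The regular representation $\cO\to M_f(\ZZ_\ell)$ induces a ring homomorphism
\[ \iota\colon M_n(K\otimes\cO)\to M_{nf}(K\otimes\ZZ_\ell). \]
For every additive map $\varphi\colon K\to\ZZ$ we have $\varphi(\iota(z))=\Tr(\varphi(z))$.

Take $\omega\in\cO$ with $\omega^{\ell^f-1}=1$, so that $\sigma(\omega)=\omega^\ell$.
Put $y=\iota(\omega e)$.
Since $e$ is idempotent, $y^{\ell^f}=y$ and $y^\ell=\iota(\sigma(\omega)e)$.
By Lemma \ref{lem:2.2} and the $\sigma$-invariance of $\Tr$,
\[
\Tr\bigl(\omega\,\nu_\ell(e)\bigr)=\nu_\ell(y)=\tau(y^\ell)
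=\Tr\bigl(\sigma(\omega)\,\tau(e)\bigr)=\Tr\bigl(\omega\,\sigma^{-1}(\tau(e))\bigr).
\]
As $\cO$ is unramified over $\ZZ_\ell$, the elements $\omega$ span it.
The non-degeneracy of the trace form now gives the result.
\end{proof}

Let $e$ be an idempotent matrix over $K\otimes\CC$, and put $t=\tau(e)$.
By Lemma \ref{lem:1.1} we may assume $e\in M_n(K\otimes\cO_L[1/N])$, with $L/\QQ$ finite and Galois.
Let $\Gamma=\Gal(L/\QQ)$ act through the second tensor factor, and take $\sigma,\gamma\in\Gamma$.
By Chebotarev's theorem, $\sigma$ is the Frobenius element of some prime $\lambda$
that satisfies the hypotheses of Proposition \ref{prop:3.1}.
We apply the proposition, with this one $\lambda$, to both $e$ and $\gamma(e)$.
The maps $\tau$ and $\nu_\ell$ are integer-valued on $K$, so they commute with $\gamma$. Therefore
\[
\sigma^{-1}\gamma(t)=\sigma^{-1}\bigl(\tau(\gamma(e))\bigr)=\nu_\ell(\gamma(e))
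=\gamma(\nu_\ell(e))=\gamma\sigma^{-1}(t).
\]
Thus every commutator in $\Gamma$ fixes $t$, and $t$ lies in an abelian extension of $\QQ$.
The Kronecker--Weber theorem completes the proof. \qed

\begin{remark}\label{rem:3.2}
Let $\cC$ be as in Theorem \ref{thm:0.1}.
For a field $k\supset F$, let $\cC_k$ be the idempotent completion of $\cC\otimes_Fk$.
Each object and each morphism of $\cC_k$ involves only finitely many scalars.
Hence $K(\cC_k)$ is the filtered colimit of the rings $K(\cC_{F'})$,
where $F'$ runs over the finitely generated fields between $F$ and $k$.
The transition maps preserve $\tau$, and so the theorem holds for $\cC_k$.
This covers, for example, every complex pivotal category of vector spaces
that is generated, together with its duality and pivotal structure, by finitely many linear maps.

Since the proof works for any shadow, it also applies without duals.
For instance, let $B$ be a finite-dimensional algebra over a finitely generated field.
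On the finite-dimensional $B$-bimodules, with tensor product $\otimes_B$, the functor $M\mapsto M/[B,M]$ is a shadow.
So the trace $\dim M/[B,M]$ is cyclotomic on idempotents.
\end{remark}

\begin{remark}\label{rem:3.3}
Suppose that the entries of $e$ are linear combinations of classes $[X]$
such that $\nu_\ell(X)=\tau([X])$ for almost all $\ell$.
Lemma \ref{lem:1.1} introduces no new classes, so Proposition \ref{prop:3.1} shows that $\tau(e)\in\QQ$.
For $G$-graded vector spaces over $\QQ$ we have $K=\ZZ G$.
Here $\nu_\ell(g)$ is $1$ if $g^\ell=1$ and $0$ otherwise, which equals $\tau(g)$ for large $\ell$.
This is Zalesskii's theorem over $\CC$.

On the other hand, there is no bound on the conductor of $\tau(e)$.
The Verlinde category of $\mathfrak{sl}_2$ with $m-1$ simple objects has an idempotent of trace $(2/m)\sin^2(\pi/m)$,
the inverse of its global dimension.
This number generates the maximal real subfield of the $m$-th cyclotomic field.
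\end{remark}

\section{Proof of Theorem \ref{thm:0.2}}

From now on tensor products are over $k$.
The hypotheses and the conclusion of (1) are unchanged by field extension, so we assume $k$ algebraically closed.

Choose a basis $x_1,\dots,x_d$ in each simple comodule $X$, one from each isomorphism class,
and write the coaction as $x_j\mapsto\sum_ix_i\otimes u^X_{ij}$.
The elements $u^X_{ij}$ form a basis of $A$.
Since $S^2=\id$, Larson's orthogonality relations \cite{L} say that $\dim X\ne0$ in $k$ and
\begin{equation}\label{eq:4.1}
\tau\bigl(u^X_{ij}\,S(u^Y_{ab})\bigr)=\tau\bigl(S(u^Y_{ab})\,u^X_{ij}\bigr)
=\frac{\delta_{XY}\,\delta_{ib}\,\delta_{ja}}{\dim X}.
\end{equation}
Hence $\tau$ is a trace, and the form $(a,b)\mapsto\tau(ab)$ is non-degenerate.

We need Brauer's lemma \cite[Chap.~2]{P2}:
in any ring $B$ of characteristic $p$, the element $(\sum b_i)^p-\sum b_i^p$ is a sum of commutators.

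Let $T\subset A^*$ be the space of linear forms $f$ with $f(ab)=f(ba)$ for all $a,b$.
If $f,g\in T$, then $f\otimes g$ is a trace on $A\otimes A$.
So $T$ is closed under the convolution $f*g=(f\otimes g)\circ\Delta$.
For $f\in T$ define
\[ (Vf)(a)=f(a^p)^{1/p}\qquad(a\in A). \]
When $A$ is commutative, $V$ is the usual Verschiebung of $A^*$.

\begin{lemma}\label{lem:4.1}
Let $f,g\in T$. Then $Vf\in T$ and $V(f*g)=Vf*Vg$.
Moreover $f(z^p)=(Vf)(z)^p$ for every square matrix $z$ over $A$.
\end{lemma}

\begin{proof}
The map $Vf$ is linear by Brauer's lemma.
It is a trace because $(ab)^p-(ba)^p$ is the commutator of $a$ and $(ba)^{p-1}b$.
Write $\Delta(a)=\sum a_1\otimes a_2$.
Brauer's lemma in $A\otimes A$ gives
\[
(f*g)(a^p)=(f\otimes g)(\Delta(a)^p)=\sum f(a_1^p)\,g(a_2^p)=\Bigl(\sum (Vf)(a_1)\,(Vg)(a_2)\Bigr)^p,
\]
which is the second assertion.
For the last, write $z=\sum z_{ij}E_{ij}$ in terms of matrix units, and use Brauer's lemma in the matrix ring.
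The terms with $i\ne j$ have $p$-th power zero, so $f(z^p)=\sum_if(z_{ii}^p)=(Vf)(z)^p$.
\end{proof}

Put $\tau_s=V^s\tau$ for $s\ge0$.
For $A=kG$, this is the characteristic function of the set of $g$ with $g^{p^s}=1$.

\begin{lemma}\label{lem:4.2}
On each finite-dimensional subcoalgebra $D\subset A$, the sequence $\tau_0,\tau_1,\dots$ is eventually constant.
\end{lemma}

\begin{proof}
Since $\tau$ is an integral, $f*\tau=\tau*f=f(1)\tau$ for all $f\in A^*$.
As $\tau_1(1)=1$, we get $\tau_1*\tau_0=\tau_0*\tau_1=\tau_0$.
Applying $V^s$ and using Lemma \ref{lem:4.1},
\begin{equation}\label{eq:4.2}
\tau_{s+1}*\tau_s=\tau_s*\tau_{s+1}=\tau_s,\qquad \tau_s*\tau_s=\tau_s .
\end{equation}
Restriction $A^*\to D^*$ is an algebra map; let $\epsilon_s$ be the image of $\tau_s$.
By \eqref{eq:4.2} the right ideals $\epsilon_sD^*$ increase with $s$, so they are equal for large $s$.
For such $s$ we have $\epsilon_{s+1}\in\epsilon_sD^*$, whence $\epsilon_{s+1}=\epsilon_s\epsilon_{s+1}=\epsilon_s$.
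\end{proof}

We prove (1). Let $e$ be an idempotent matrix over $A$.
By Lemma \ref{lem:4.1},
\begin{equation}\label{eq:4.3}
\tau_s(e)=\tau_s(e^p)=\tau_{s+1}(e)^p\qquad(s\ge0).
\end{equation}
The entries of $e$ lie in a finite-dimensional subcoalgebra.
By Lemma \ref{lem:4.2} there is an $s$ with $\tau_s(e)=\tau_{s+1}(e)$; call this value $c$.
Then \eqref{eq:4.3} gives $c=c^p$, and also $\tau(e)=c^{p^s}$.
Hence $\tau(e)=c\in\FF_p$.

We turn to (2). Let $X$ be a non-trivial simple comodule, and write $u_{ij}=u^X_{ij}$.
The operator
\[
\pi(x_{j_1}\otimes\cdots\otimes x_{j_p})
=\sum_{i_1,\dots,i_p}\tau(u_{i_1j_1}\cdots u_{i_pj_p})\,x_{i_1}\otimes\cdots\otimes x_{i_p}
\]
projects $X^{\otimes p}$ onto its coinvariants.
It commutes with the cyclic permutation because $\tau$ is a trace.
So the coinvariants are a direct summand of the $k[\ZZ/p]$-module $X^{\otimes p}$.

For a $k[\ZZ/p]$-module $M$, let $\hat H^0(M)$ be the space of invariants modulo the image of the norm.
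This is an additive functor that vanishes on free modules.
The classes of the vectors $x_j^{\otimes p}$ form a basis of $\hat H^0(X^{\otimes p})$,
and in this basis $\hat H^0(\pi)$ has the matrix $(\tau(u_{ij}^p))$.
By hypothesis $\pi$ factors through a free module, so this matrix is zero.
Thus $\tau_1(u_{ij})=0=\tau(u_{ij})$.
Together with $\tau_1(1)=1$ this shows $\tau_1=\tau$, that is,
\[ \tau(a^p)=\tau(a)^p\qquad(a\in A). \]
Hence $\tau$ vanishes on nilpotent elements.
If $a$ lies in a nil one-sided ideal, then $\tau(ab)=\tau(ba)=0$ for all $b\in A$,
and $a=0$ by \eqref{eq:4.1}. \qed

\begin{remark}\label{rem:4.3}
Let $A$ be an involutory cosemisimple Hopf algebra over a field $k$ of characteristic zero.
Assume $A=A_R\otimes_Rk$, where $R\subset k$ is a finitely generated ring,
$A_R$ is a Hopf algebra over $R$ that is free as a module, and $\tau(A_R)\subset R$.
Then $\tau(e)\in\QQ$ for every idempotent matrix $e$ over $A$.
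This follows from Theorem \ref{thm:0.2} (1) by Zalesskii's reduction, which we recall.

Enlarge $R$ so that $e$ has entries in $A_R$, and put $c=\tau(e)$.
For each maximal ideal $\mathfrak m\subset R$, the quotient $A_R/\mathfrak mA_R$
is an involutory Hopf algebra over a finite field, with a normalized integral.
So $c$ lies in the prime field modulo every $\mathfrak m$.
By Chevalley's theorem, every closed point of some dense open subset of $\operatorname{Spec}\ZZ[c]$
lies under such an $\mathfrak m$.
If $c\notin\QQ$, this open subset has a closed point whose residue field is not prime.
That is clear if $c$ is transcendental, and follows from Chebotarev's theorem if $c$ is algebraic.
As $c$ generates the residue field, we have a contradiction.
\end{remark}

\begin{remark}\label{rem:4.4}
Let $p$ be odd, let $k=\FF_p(q)$, and let $A=\cO_q(SL_2)$.
This Hopf algebra is cosemisimple but not involutory.
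If $u$ is its fundamental $2\times2$ matrix, then $e=uE_{11}u^{-1}$ is idempotent.
The orthogonality relations give $\tau(e)=2q^{\pm1}/(q+q^{-1})$, the sign depending on conventions.
This does not lie in $\FF_p$.
\end{remark}

\end{document}
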